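\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tab}{\operatorname{Tab}}

\title{Koornwinder kernel function and quantum algebras}
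\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit rational kernel function whose restriction to the boxes of an arbitrary Young diagram is the corresponding Koornwinder polynomial, with all six parameters free. The top-degree part of this statement is the theorem of Feigin, Hoshino, Shibahara, Shiraishi and Yanagida on the Macdonald polynomials. We then factorize the kernel into the kernel of type $A$ and two boundary factors. This characterizes it by its residues, and extends the restriction theorem to the lifted Koornwinder functions and to skew diagrams. Finally we realize the kernel as a correlation function of the Ding-Iohara algebra with a boundary state.
\end{abstract}

\maketitle

\section{Kernel function of type $BC$}

\subsection{The algebra $\calA$ and the kernel of type $A$}
This subsection fixes the notation and states the theorem of \cite{FHSSY} that we extend. For partitions and for the Macdonald functions $P_\lambda$, $Q_\lambda$ we use the conventions of \cite{M}. Let $\bbF$ be an algebraic closure of $\mathbb{Q}(q,t,a,b,c,d)$, in which we fix $q^{1/2}$ and $\alpha:=(abcd/t)^{1/2}$. Further indeterminates are adjoined to $\bbF$ when they occur. The ring of symmetric functions over $\bbF$ is denoted by $\Lambda$. Set
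\begin{gather*}
\eta(u):=q^{-1/2}\,\frac{1-qu}{1-u},\qquad
\gamma(u):=\eta(u)\eta(1/tu)=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)},\\
\ep_n(z;p):=\prod_{1\le j<k\le n}\frac{(z_j-pz_k)(z_j-z_k/p)}{(z_j-z_k)^2},\\
\omega(z,w):=\ep_2(z,w;t)\gamma(z/w)=\frac{(z-w/q)(z-tw)(z-qw/t)}{(z-w)^3}.
\end{gather*}
Here and below $1/tu$ means $(tu)^{-1}$. Note that $\gamma(u)=\gamma(1/tu)$ and $\gamma(0)=\gamma(\infty)=1$.

\begin{dfn}
Let $\calR$ be the space of sequences $F=(F_n)_{n\ge0}$, where $F_n$ is a symmetric rational function of $z_1,\dots,z_n$. It is an associative algebra under the shuffle product
\[
(F*G)_n(z):=\sum_{I\sqcup I'=\{1,\dots,n\}}F_{|I|}(z_I)\,G_{|I'|}(z_{I'})\prod_{j\in I,\,k\in I'}\omega(z_j,z_k).
\]
The unit is $1=(1,0,0,\dots)$, and $F$ is invertible if $F_0=1$. For a nonzero scalar $u$, the rule $F^{[u]}_n(z):=F_n(uz)$ defines an automorphism. We put $E(x):=(x^n\ep_n(z;t))_{n\ge0}$.
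\end{dfn}

\begin{fct}[{\cite{FHHSY}, \cite[Propositions 1.12, 1.13]{FHSSY}}]\label{f:K}
The elements $E(x)$ commute. Hence the products $E(x_1)*\cdots*E(x_m)$ define a sequence $K(X)$ whose $n$-th term $K_n$ is a symmetric function of degree $n$ in $X=(x_1,x_2,\dots)$. The coefficients of $P_\lambda(X)$ in $K_n$, for $|\lambda|=n$, form a basis of the component $\calA_n$ of the commutative algebra $\calA$ of \cite{FHHSY}.
\end{fct}

Thus the elements of $\calA_n$ are homogeneous of degree $0$, with poles only on the diagonals $z_j=z_k$. Our $K_n$ is $(q-1)^nn!$ times the kernel of \cite{FHSSY}.

\begin{dfn}
Let $\lambda/\mu$ be a skew diagram with $n$ boxes. Label the variables by its boxes $(r,s)$, where $r$ is the row and $s$ the column. Consider the curve
\begin{equation}\label{e:curve}
z_{(r,s)}=\alpha^{-1}q^{1-s}\zeta^{r-1},
\end{equation}
and let $z^\circ$ be its point $\zeta=t$. When the limit along this curve exists, we set
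\[
\ev_{\lambda/\mu}F:=\lim_{\zeta\to t}\frac{F_n(z)}{\ep_n(z;q/t)}.
\]
\end{dfn}

We often identify a box with its variable. For distinct boxes $z,z'$, the function
\begin{equation}\label{e:bar}
\bar\omega(z,z'):=\frac{\omega(z,z')}{\ep_2(z,z';q/t)}=\frac{(z-z'/q)(z-tz')}{(z-z')(z-tz'/q)}
\end{equation}
is finite and nonzero at $z^\circ$, unless $z'$ is the left, upper or upper left neighbour of $z$. So we obtain a nonzero element of $\mathbb{Q}(q,t)$ by evaluating at $z^\circ$ the following product over pairs of boxes of $\lambda$:
\[
\pi_\lambda:=\prod_{\{z,z'\}\text{ in one row}}\frac{\ep_2(z,z';t)}{\ep_2(z,z';q/t)}
\prod_{z\text{ in a higher row than }z'}\bar\omega(z,z').
\]

\begin{fct}[{\cite[Theorem 1.15, Proposition 1.16]{FHSSY}}]\label{f:A}
We have $\ev_\lambda K(X)=\pi_\lambda P_\lambda(X)$. In other words, if $K_n=\sum_\mu Q_\mu F_\mu$, then $\ev_\lambda F_\mu/\ev_\lambda F_\lambda=\delta_{\lambda,\mu}$.
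\end{fct}

\begin{rmk}
Within type $A$, Fact \ref{f:A} was extended to skew diagrams by Garbali and Gunna \cite{GG}, and to super Macdonald and quantum corner polynomials by Cheewaphutthisakun, Shiraishi and Wiboonton \cite{CSW1,CSW2}. For other root systems the closest result known to us is due to Feigin, Hoshino, Noumi, Shibahara and Shiraishi \cite{FHNSS}. By specializing correlation functions of deformed $\calW$ algebras, they obtain the \emph{one-row} Macdonald polynomials of type $D_N$, and those of type $C_N$ with the third parameter equal to $t^2/q$. We treat all diagrams and the whole Koornwinder family.
\end{rmk}

\subsection{The Koornwinder polynomials}
For $\ell(\lambda)\le N$ let $R_\lambda(x_1,\dots,x_N)$ be the monic Koornwinder polynomial \cite{K} with base $q$, coupling $t$ and Askey-Wilson parameters $a,b,c,d$. We put $R_\lambda:=0$ if $\ell(\lambda)>N$. It is a Laurent polynomial invariant under permutations and inversions of the $x_i$. The coefficient of $x^\lambda$ is $1$, and the part of top degree is $P_\lambda(x_1,\dots,x_N)$. Write $x^{\pm1}:=(x_1,x_1^{-1},\dots,x_N,x_N^{-1})$.

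\begin{fct}[{Rains \cite[\S7]{R}}]
There is a unique $\tR_\lambda(X;T)\in\Lambda\otimes\bbF(T)$, the \emph{lifted Koornwinder function}, such that $\tR_\lambda(x^{\pm1};t^N)=R_\lambda(x_1,\dots,x_N)$ for all $N$. Its part of top degree is $P_\lambda(X)$.
\end{fct}

The $\tR_\lambda$ therefore form a basis, and we define skew functions by
\begin{equation}\label{e:skew}
\tR_\lambda(Y,X;ST)=\sum_\mu\tR_\mu(Y;S)\,\tR_{\lambda/\mu}(X;S,T).
\end{equation}

\subsection{The kernel function $\calK$}
We identify the signs $+,0,-$ with $1,0,-1$. Put
\begin{gather*}
v(z):=\frac{(1-\alpha z)(1-abz/\alpha)(1-acz/\alpha)(1-adz/\alpha)}{a(1-z^2)(1-tz^2)},\\
[x]_k:=\prod_{l=0}^{k-1}(x+x^{-1}-aq^l-a^{-1}q^{-l}).
\end{gather*}
Then $v(0)=a^{-1}$ and $v(\infty)=a$. For $\sigma,\sigma'\in\{+,-\}$ put
\[
g_{\sigma\sigma'}(z,w):=\gamma(z^\sigma w^{\sigma'}),\quad
g_{\sigma0}(z,w)=g_{0\sigma}(w,z):=\eta(z^\sigma w)\eta(z^\sigma/w),\quad g_{00}:=1.
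\]

\begin{dfn}
Let
\begin{equation}\label{e:V}
V_n(x;z):=\sum_{\sigma\in\{+,0,-\}^n}[x]_{\#\{j\mid\sigma_j=0\}}\prod_{\sigma_j\ne0}v(z_j^{\sigma_j})\prod_{j<k}g_{\sigma_j\sigma_k}(z_j,z_k),
\end{equation}
and let $U(x):=(\ep_n(z;t)V_n(x;z))_{n\ge0}\in\calR$. The \emph{kernel function of type $BC_N$} is
\begin{equation}\label{e:K}
\calK(x_1,\dots,x_N):=U(x_1)*U(x_2)^{[t^{-1}]}*\cdots*U(x_N)^{[t^{1-N}]}.
\end{equation}
\end{dfn}

The function $V_n$ is the generating function of the diagonal coefficients in van Diejen's Pieri formula (Fact \ref{f:pieri}). Since $V_n=x^n+(\text{lower terms})$, the part of $\calK_n$ of top degree in $x$ is $K_n(x_1,\dots,x_N)$.

\subsection{Tableau sum formula and $\calK$}
A \emph{letter} is a symbol $i^\sigma$ with \emph{index} $i\ge1$ and \emph{sign} $\sigma\in\{+,0,-\}$. A \emph{filling} $\Theta$ assigns a letter $i_j^{\sigma_j}$ to each variable $z_j$. With $\hat z_j:=t^{1-i_j}z_j$, and with $n_i$ the number of letters $i^0$, its weight is
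\begin{equation}\label{e:wt}
\wt_\Theta:=\prod_i[x_i]_{n_i}\prod_{\sigma_j\ne0}v(\hat z_j^{\sigma_j})\prod_{i_j<i_k}\omega(z_j,z_k)
\prod_{\substack{j<k\\ i_j=i_k}}\ep_2(z_j,z_k;t)\,g_{\sigma_j\sigma_k}(\hat z_j,\hat z_k).
\end{equation}
By \eqref{e:K}, $\calK_n$ is the sum of $\wt_\Theta$ over all fillings with indices at most $N$.

Order the letters by $1^+<1^0<1^-<2^+<2^0<\cdots$. Write $i^\sigma\prec j^{\sigma'}$ if $i<j$, or if $i=j$ and $(\sigma,\sigma')=(+,-)$. A filling of a skew diagram is \emph{admissible} if its rows weakly increase for $<$ and its columns increase for $\prec$. Let $\Tab(\lambda;N)$ be the set of admissible fillings of $\lambda$ in which every index $i$ in row $r$ satisfies $r\le i\le N$. The lower bound is the same as in King's symplectic tableaux.

\begin{thm}\label{t:main}
For every $N$ and every partition $\lambda$ we have
\[
\ev_\lambda\calK(x_1,\dots,x_N)=\pi_\lambda R_\lambda(x_1,\dots,x_N).
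\]
More precisely, each quotient in the following sum is regular at $z^\circ$, and
\begin{equation}\label{e:tab}
R_\lambda(x_1,\dots,x_N)=\frac1{\pi_\lambda}\sum_{\Theta\in\Tab(\lambda;N)}\frac{\wt_\Theta}{\ep_{|\lambda|}(z;q/t)}\bigg|_{z=z^\circ}.
\end{equation}
\end{thm}

For instance, \eqref{e:tab} gives $R_{(1)}(x_1)=[x_1]_1+v(\alpha)$ and
\[
R_{(1,1)}(x_1,x_2)=R_{(1)}(x_1)R_{(1)}(x_2)+v(\alpha)v(1/t\alpha).
\]
The part of the theorem of top degree in $x$ is Fact \ref{f:A}. We deduce the theorem from two propositions, which are proved in \S\ref{s:limit} and \S\ref{s:pieri}.

\begin{prp}\label{p:limit}
Let $\Theta$ be a filling of a skew diagram with $n$ boxes.

(1) If $\Theta$ is admissible, then $\wt_\Theta/\ep_n(z;q/t)$ is regular at $z^\circ$. We denote its value there by $\langle\Theta\rangle$.

(2) If $\Theta$ is not admissible, then this quotient tends to $0$ along every curve through $z^\circ$ on which each function $z_{(r,s)}-qt^{-1}z_{(r+1,s+1)}$ has a simple zero at $z^\circ$.
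\end{prp}

\begin{prp}\label{p:pieri}
If $\ell(\lambda)\le N$, then $\sum_{\Theta\in\Tab(\lambda;N)}\langle\Theta\rangle\in\bbF\cdot R_\lambda(x_1,\dots,x_N)$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:limit}, $\ev_\lambda\calK$ is the sum of $\langle\Theta\rangle$ over the admissible fillings. For such a filling, the boxes of index at most $i$ form a partition $\lambda^{(i)}$. A column contains at most two boxes of index $i$, and if it contains two, they are $i^+$ above $i^-$.

Suppose that $\ell(\lambda^{(i)})>i$ for some $i$, and take the least such $i$. Then the box $(i,1)$ contains $i^+$, so $\langle\Theta\rangle$ has the factor $v(\alpha^{-1})=0$. Hence only $\Tab(\lambda;N)$ contributes. This set is empty if $\ell(\lambda)>N$.

If $\ell(\lambda)\le N$, then by Proposition \ref{p:pieri} it remains to compute the coefficient of $x^\lambda$. Only fillings with $\lambda_i$ letters $i^0$ for each $i$ contribute to it. The only admissible one has $i^0$ throughout row $i$, and it contributes $\pi_\lambda$.
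\end{proof}

\begin{rmk}
Fact \ref{f:A} was derived in \cite{FHSSY} from Macdonald's tableau formula. The corresponding input for Proposition \ref{p:pieri} is the Pieri formula together with Mimachi's Cauchy identity. This combination is due to van Diejen and Emsiz \cite{DE}, and \eqref{e:tab} rearranges their branching formula into factors attached to boxes and to pairs of boxes. What is new is that one rational function $\calK_n$ produces all the $R_\lambda$ with $|\lambda|=n$, and that it has the structure described in \S2. For combinatorial formulas of other kinds see \cite{O,CGR}.
\end{rmk}

\section{Boundary factors and Ding-Iohara algebra}

In this section only poles in the torus $z_1\cdots z_n\ne0$ are considered.

\subsection{Residues of the kernel function}
The \emph{walls of level $T$} are the hypersurfaces $tz_jz_k=T^2$ with $j\le k$. If $F_n$ has at most simple poles on them, we put
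\[
\res^T_lF_n:=(1-tz_1z_l/T^2)F_n\big|_{tz_1z_l=T^2}\qquad(l=1,2).
\]
Let $\kappa$ be the value of $(1-tu)\gamma(u)$ at $u=1/t$, and set
\[
\rho_1(z_1):=(1-tz_1^2)v(z_1),\qquad\rho_2(z_1,z_2):=\kappa\,v(z_1)v(z_2)\ep_2(z_1,z_2;t).
\]

\begin{dfn}
An element $F\in\calR$ is \emph{$T$-regular} if it has no poles on the walls of level $T$. It is \emph{$T$-left} if these poles are at most simple and, for $l=1,2$ and $n\ge l$,
\begin{equation}\label{e:left}
\res_l^TF_n=\rho_l(z_1/T,\dots,z_l/T)\,F_{n-l}(z_{l+1},\dots,z_n)\prod_{j\le l<k}\omega(z_j,z_k).
\end{equation}
It is \emph{$T$-right} if the same holds with $-\rho_l$ and $\omega(z_k,z_j)$ in place of $\rho_l$ and $\omega(z_j,z_k)$. It is \emph{bounded} if each $F_n(\tau z)$ has finite limits as $\tau\to0$ and $\tau\to\infty$. The second limit is denoted by $F^\infty_n$.
\end{dfn}

These conditions are in the spirit of the residue description of Hecke algebras in \cite{GKV}. The bounded elements form a subalgebra, and $F\mapsto F^\infty$ is a homomorphism on it. A polar divisor is called \emph{conical} if it is stable under $z\mapsto\tau z$.

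\begin{lem}\label{l:rules}
(1) At any fixed level we have
\[
\text{left}*\text{regular}=\text{left},\quad
\text{regular}*\text{right}=\text{right},\quad
\text{right}*\text{left}=\text{regular}.
\]
If $F$ is right and $F_0=1$, then $F^{-1}$ is left.

(2) If $F$ is bounded and all its polar divisors are conical, then $F=F^\infty$.
\end{lem}

\begin{proof}
(1) Fix $l$, and regard functions of $z_1,\dots,z_l$ on the wall as scalars. Define two sequences in the remaining variables $z_k$ by
\[
\partial F:=\frac{\res^T_lF}{\prod_{j\le l<k}\omega(z_j,z_k)},\qquad
\Omega F:=F\prod_{j\le l<k}\frac{\omega(z_k,z_j)}{\omega(z_j,z_k)}.
\]
The map $\Omega$ is multiplicative for $*$. A term of $F*G$ can have a pole on the wall only if $z_1,\dots,z_l$ all belong to $F$ or all belong to $G$. So products and inverses again have at most simple poles, and
\[
\partial(F*G)=\partial F*G+\Omega F*\partial G.
\]
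The conditions regular, left and right read $\partial F=0$, $\partial F=\rho_lF$ and $\partial F=-\rho_l\,\Omega F$. This gives the three rules. The last claim follows from $\partial(F*F^{-1})=0$.

(2) For generic $z$ the function $\tau\mapsto F_n(\tau z)$ has no pole on $\mathbb{P}^1$.
\end{proof}

The next two propositions are proved in \S\ref{s:res} and \S\ref{s:state}.

\begin{prp}\label{p:res}
The element $U(x)$ is bounded, $1$-left and $t$-right. Its poles lie on the diagonals and on the walls of levels $1$ and $t$.
\end{prp}

By the \emph{expansion at infinity} of a rational function we mean its expansion into homogeneous components, obtained by replacing $z$ with $\tau z$ and expanding at $\tau=\infty$.

\begin{prp}\label{p:state}
There is a series $f_x=\sum_{D\ge0}f_x^{(D)}$, with $f_x^{(D)}\in\Lambda\otimes\Lambda\otimes\bbF(x)$ of degree $D$ and $f_x^{(0)}=1$, such that for every $n$ the expansion of $V_n$ at infinity is
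\[
V_n(x;z)=\sum_{I\sqcup I'=\{1,\dots,n\}}x^{|I|-|I'|}f_x(z_I^{-1};z_{I'}^{-1})\prod_{j\in I,\,k\in I'}\gamma(z_j/z_k).
\]
In particular $U(x)^\infty=E(x)*E(x^{-1})$.
\end{prp}

\subsection{The boundary factor $J$}
For an indeterminate $T$, let $\calM_T$ be the space of bounded elements $F$ that are $1$-left and $T$-right, have no further poles outside the diagonals, and satisfy $F_n^\infty\in\calA_n$ for all $n$. This space takes the place of $\calA$ in type $BC$.

\begin{thm}\label{t:J}
There is a unique bounded $1$-right element $J$ with $J^\infty=1$ whose poles lie on the diagonals and on the walls of level $1$. It has the following properties.

(1) For every $N$,
\[
\calK(x_1,\dots,x_N)=J^{-1}*K(x^{\pm1})*J^{[t^{-N}]}.
\]
Hence $\calK$ is invariant under permutations and inversions of the $x_i$, and its poles lie on the diagonals and on the walls of levels $1$ and $t^N$.

(2) The map $G\mapsto J^{-1}*G*J^{[1/T]}$ is an isomorphism $\prod_n\calA_n\to\calM_T$ of vector spaces over $\bbF(T)$, with inverse $F\mapsto F^\infty$.
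\end{thm}

\begin{proof}
Put $J_0=1$, and suppose that $J_k$ is defined for $k<n$. For generic $z$, the line $\tau z$ meets the walls of level $1$ at the distinct points $\tau=\pm(tz_jz_k)^{-1/2}$, and these are generic points of the walls. The $1$-right condition prescribes the residue in $\tau$ at each of them. Let $h(\tau,z)$ be the unique rational function of $\tau$ with at most simple poles at these points, with these residues, with no other poles, and vanishing at $\tau=\infty$. By uniqueness, $h$ is independent of the choice of square roots, so it is rational in $z$. For the same reason it is symmetric in $z$, and $h(\tau,\tau'z)=h(\tau\tau',z)$. Set $J_n(z):=h(1,z)$. Then $J$ is bounded and $1$-right, $J^\infty=1$, and every polar divisor of $J$ outside the walls of level $1$ is conical.

By Proposition \ref{p:res} and Lemma \ref{l:rules}(1), the bounded element $J*U(x)*(J^{[1/t]})^{-1}$ is $1$-regular and $t$-regular. So all its polar divisors are conical, and it equals its limit $U(x)^\infty$. By Proposition \ref{p:state},
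\begin{equation}\label{e:JU}
J*U(x)=E(x)*E(x^{-1})*J^{[1/t]}.
\end{equation}
After substitution of \eqref{e:JU}, the product \eqref{e:K} telescopes to the formula in (1).

We next exclude conical poles other than the diagonals. Let $\mathcal{O}_n$ be the ring of functions regular on the torus outside the diagonals. Let $J_n^{(D)}$ be the component of degree $-D$ in the expansion of $J_n$ at infinity. By Proposition \ref{p:res}, all components of $U(x)_k$ lie in $\mathcal{O}_k$. Equation \eqref{e:JU} expresses $J_n(z)-J_n(z/t)$ through shuffle products of the $J_k$, $k<n$, with terms of $U$ and $E$. By induction on $n$ we get $(1-t^D)J_n^{(D)}\in\mathcal{O}_n$. Since $J_n^{(0)}=0$ for $n\ge1$, all $J_n^{(D)}$ lie in $\mathcal{O}_n$. Now $J_n\prod_{j\le k}(1-tz_jz_k)$ becomes a polynomial in $\tau$ under $z\mapsto\tau z$. It is thus a finite sum of its components, and it lies in $\mathcal{O}_n$.

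If $J'$ has the same defining properties, then $J'*J^{-1}=1$ by Lemma \ref{l:rules}. The same lemma shows that the map in (2) takes values in $\calM_T$, and that $J*F*(J^{[1/T]})^{-1}=F^\infty$ for $F\in\calM_T$. This proves (2).
\end{proof}

\subsection{The lifted kernel and skew diagrams}
Define
\[
\tK(X,T):=J^{-1}*K(X)*J^{[1/T]}.
\]
By Theorem \ref{t:J}(2), it is the unique sequence with coefficients in $\Lambda$ that satisfies the conditions of $\calM_T$ and tends to $K(X)$ at infinity. Its $n$-th term has degree $n$ in $X$. We may therefore define $F_\mu^T\in\calM_T$ by
\[
\tK(X,T)=\sum_\mu\tR_\mu(X;T)\,F_\mu^T.
\]
For $\mu\subset\lambda$ put $\pi_{\lambda/\mu}:=\pi_\lambda\pi_\mu^{-1}\prod_{z\in\mu,\,z'\in\lambda/\mu}\bar\omega(z,z')^{-1}$, evaluated at $z^\circ$. It is finite and nonzero by \eqref{e:bar}.

\begin{thm}\label{t:lift}
(1) For every $\lambda$ we have $\ev_\lambda\tK(X,T)=\pi_\lambda\tR_\lambda(X;T)$.

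(2) For $\mu\subset\lambda$ we have $\ev_{\lambda/\mu}\tK(X,T)^{[1/S]}=\pi_{\lambda/\mu}\tR_{\lambda/\mu}(X;S,T)$.

(3) For partitions of arbitrary sizes, $\ev_\lambda F_\mu^T=\pi_\lambda\delta_{\lambda,\mu}$. Every $F\in\calM_T$ equals $\sum_\mu\pi_\mu^{-1}(\ev_\mu F)F_\mu^T$.
\end{thm}

\begin{proof}
The power sums $p_1(x^{\pm1}),\dots,p_N(x^{\pm1})$ are algebraically independent. Hence an element of $\Lambda\otimes\bbF(T)$ is zero if it vanishes at $(X,T)=(x^{\pm1},t^N)$ for all large $N$. The same holds with two alphabets and two parameters.

The poles of $\tK(X,T)^{[1/S]}$ lie on the diagonals and on the walls of levels $S$ and $ST$. These avoid $z^\circ$, even when $S$ and $T$ are powers of $t$, because $\alpha^2\notin q^\bbZ t^\bbZ$. So the Laurent expansion of $\tK_n^{[1/S]}/\ep_n(z;q/t)$ along \eqref{e:curve} at $\zeta=t$ commutes with the specialization $S=t^M$, $T=t^N$, $X=x^{\pm1}$. By Theorem \ref{t:J}(1), this specialization turns $\tK_n^{[1/S]}$ into the sum of $\wt_\Theta$ over the fillings with indices $M+1,\dots,M+N$, the $x_i$ being renumbered accordingly. By Proposition \ref{p:limit} the polar part of the expansion then vanishes, so it vanishes identically. Thus the limits in (1) and (2) exist and commute with the specialization. Theorem \ref{t:main} now gives (1).

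An admissible filling of $\lambda$ with indices at most $M+N$ consists of an admissible filling $\Theta_1$ of some $\mu\subset\lambda$ with indices at most $M$, and an admissible filling $\Theta_2$ of $\lambda/\mu$ with indices greater than $M$. By \eqref{e:wt} its value is $\langle\Theta_1\rangle\langle\Theta_2\rangle\,\pi_\lambda/(\pi_\mu\pi_{\lambda/\mu})$. Theorem \ref{t:main} therefore gives
\[
R_\lambda(y_1,\dots,y_M,x_1,\dots,x_N)=\sum_{\mu\subset\lambda}R_\mu(y)\,\pi_{\lambda/\mu}^{-1}\ev_{\lambda/\mu}\calK(x)^{[t^{-M}]}.
\]
This holds for all $M$ and $N$, so comparison with \eqref{e:skew} proves (2).

The first claim of (3) follows from (1). For the second, write $K=\sum_\mu\tR_\mu G_\mu$, so that $F_\mu^T=J^{-1}*G_\mu*J^{[1/T]}$. The sequence $G_\mu$ starts in degree $|\mu|$ with the coefficient of $P_\mu$ in $K_{|\mu|}$. By Fact \ref{f:K}, every element of $\prod_n\calA_n$ is a unique linear combination of the $G_\mu$, finite in each degree. By Theorem \ref{t:J}(2) the same holds for $\calM_T$ and the $F_\mu^T$. Applying $\ev_\lambda$ determines the coefficients.
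\end{proof}

The part of (2) of top degree in $X$ is the formula of \cite{GG} for the skew Macdonald functions.

\subsection{Correlation function with a boundary state}
Consider the Ding-Iohara algebra $\mathcal{U}(q,q/t)$ and its level $m$ representation on $\calF^{\otimes m}$ with weights $u_1,\dots,u_m$, where $\calF$ is the Fock space \cite[\S2.2]{FHSSY}. The current $x^+(z)$ acts by
\[
\Xi(z)=\sum_{i=1}^m u_i\widetilde\Lambda_i(z).
\]
Up to Heisenberg factors, this is the generating current of the deformed $\calW$ algebra. We need two properties, which are read off from the vertex operators in \cite[Fact 2.3, Lemma 2.6]{FHSSY} with $t$ replaced by $q/t$.

First, $\widetilde\Lambda_i(z)\widetilde\Lambda_j(w)$ is the normally ordered product multiplied by
\[
1\quad(i>j),\qquad\frac1{\gamma(w/z)}\quad(i=j),\qquad\frac{\gamma(z/w)}{\gamma(w/z)}\quad(i<j),
\]
expanded in $w/z$. Second, the annihilation part of $\widetilde\Lambda_i(z)$ is $\exp(\sum_{r>0}A_{i,r}z^{-r})$, where $A_{i,r}$ is a nonzero multiple of the $r$-th annihilation operator of the $i$-th tensor factor.

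\begin{thm}\label{t:W}
Let $m=2N$ and $(u_1,\dots,u_m)=x^{\pm1}$. There is a vector $|B\rangle=|0\rangle+\cdots$ in the graded completion of $\calF^{\otimes2N}$ such that, for all $n$,
\[
\prod_{j<k}\omega(z_k,z_j)\,\langle0|\Xi(z_1)\cdots\Xi(z_n)|B\rangle=\calK_n(x_1,\dots,x_N).
\]
Here the right side is expanded at infinity, and each homogeneous component of the left side is read as a rational function.
\end{thm}

\begin{proof}
For alphabets $Z_1,\dots,Z_m$ put $f_B:=\langle0|\exp(\sum_{i,r}A_{i,r}p_r(Z_i))|B\rangle$. By the second property, $|B\rangle\mapsto f_B$ is a graded linear isomorphism $\calF^{\otimes m}\to\Lambda^{\otimes m}$. By the first property, the left side equals
\[
\sum_{I_1\sqcup\dots\sqcup I_m}f_B(z_{I_1}^{-1};\dots;z_{I_m}^{-1})\prod_iu_i^{|I_i|}\ep_{|I_i|}(z_{I_i};t)\prod_{i<i'}\ \prod_{j\in I_i,\,k\in I_{i'}}\omega(z_j,z_k).
\]
By \eqref{e:K} and Proposition \ref{p:state}, this is $\calK_n$ when
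\[
f_B=\prod_{i=1}^Nf_{x_i}(t^{i-1}Z_{2i-1};t^{i-1}Z_{2i}).\qedhere
\]
\end{proof}

\begin{rmk}
With $|0\rangle$ in place of $|B\rangle$ one gets $K_n$, as in \cite[Theorem 2.15]{FHSSY}. By Theorems \ref{t:main} and \ref{t:W}, every Koornwinder polynomial is a specialized correlation function. The vector $|B\rangle$ comes from a dimension count, and we give no closed formula for it. Our kernel differs from the vacuum correlation functions of types $C_N$ and $D_N$ used in \cite{FHNSS}. We make no claim about those functions for several rows, or about exceptional root systems.
\end{rmk}

\section{Proofs of the propositions}

Suppose that $l\in\{1,2\}$ and $tz_1z_l=1$. Then $\gamma(z_jw^{\pm1})=\eta(z_jw^{\pm1})\eta(z_{l+1-j}w^{\mp1})$ for $j\le l$. Hence, for each of the three signs $\sigma$,
\begin{equation}\label{e:g}
\prod_{j\le l}g_{+\sigma}(z_j,w)=\prod_{j\le l}\eta(z_jw)\eta(z_j/w)=\prod_{j\le l}\gamma(z_j/w).
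\end{equation}
The case $(z_1,z_2)=(z,1/tz)$ reads
\begin{equation}\label{e:domino}
g_{+\sigma}(z,w)\,g_{-\sigma}(tz,w)=\gamma(zw)\gamma(z/w).
\end{equation}

\subsection{Proof of Proposition \ref{p:limit}}\label{s:limit}
If two boxes $z,z'$ carry letters with $\Theta(z)\prec\Theta(z')$, then this pair contributes exactly $\omega(z,z')$ to \eqref{e:wt}. With this simplification, the denominator of $\wt_\Theta$ consists of factors $z_j-z_k$ and $1-t^rz_jz_k$ with $r\in\bbZ$. None of them vanishes at $z^\circ$.

Call a pair of adjacent boxes a \emph{violation} if it breaks the row condition or the column condition. Each violation contributes a factor that vanishes at $z^\circ$:
\begin{itemize}
\item Let $z'$ be the right neighbour of $z$, with $\Theta(z)>\Theta(z')$. The factor of the pair contains $\omega(z',z)$ or $\eta(z'/z)$, and so it contains $z-qz'$.
\item Let $z'$ be the lower neighbour of $z$, with $\Theta(z)\not\prec\Theta(z')$. The factor of the pair is $\omega(z',z)$, or $\ep_2(z,z';t)$ times a function regular at $z^\circ$. So it contains $z'-tz$.
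\end{itemize}

The factors of $\ep_n(z;q/t)$ that vanish at $z^\circ$ are the $z_{(r,s)}-qt^{-1}z_{(r+1,s+1)}$. A skew diagram containing these two boxes contains the whole $2\times2$ square. Let $\begin{smallmatrix}A&B\\C&D\end{smallmatrix}$ be the letters in this square. If $A\prec D$, the vanishing factor is cancelled by the $\omega$ of the same pair. Otherwise we call the square \emph{bad}.

Each of the conditions $A\le B\prec D$ and $A\prec C\le D$ implies $A\prec D$. So a bad square has a violation in its top or right pair, and another in its left or bottom pair. In particular an admissible filling has no bad square, which proves (1).

For (2) it suffices to show that there are more violations than bad squares. This is clear if there is no bad square. Otherwise, assign to each bad square a violation in its top or right pair. This assignment is injective. Take a bad square with $s-r$ minimal. Its left and bottom pairs can only be assigned to squares with smaller $s-r$, and those are not bad. So at least one violation is not assigned. \qed

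\subsection{Proof of Proposition \ref{p:pieri}}\label{s:pieri}
Let $m=\lambda_1$. For $k\ge0$ put
\[
H_k(u):=\prod_{l=0}^{k-1}\eta(t^lu),\quad H_{-k}(u):=H_k(1/u),\quad
\Gamma_k(u):=\prod_{l=0}^{k-1}\gamma(t^lu),\quad\Gamma_{-k}(u):=1.
\]
Let $R'_\nu(\xi_1,\dots,\xi_m)$ be the Koornwinder polynomial with $q$ and $t$ interchanged, and set $\Pi(x):=\prod_{s=1}^m(x+x^{-1}-\xi_s-\xi_s^{-1})$.

\begin{fct}\label{f:pieri}
(1) (Mimachi \cite[Theorem 2.1]{Mi}.) With $\mu^*_{m+1-s}:=N-\mu'_s$,
\[
\Pi(x_1)\cdots\Pi(x_N)=\sum_{\mu\subset(m^N)}(-1)^{mN-|\mu|}R_\mu(x_1,\dots,x_N)\,R'_{\mu^*}(\xi).
\]

(2) (van Diejen \cite{D}, Sahi \cite{S}.) There are nonzero multiples $\widehat R_\nu$ of $R'_\nu$ such that $\Pi(x)\widehat R_\nu=\sum_eM_e(x;w)\widehat R_{\nu^e}$, where $w_s=\alpha^{-1}q^{1-s}t^{-\nu_{m+1-s}}$ and
\[
M_e(x;w):=V\bigl(x;(w_s)_{e_s=0}\bigr)\prod_{e_s\ne0}\bigl(-v(w_s^{e_s})\bigr)\prod_{s<s'}H_{e_s-e_{s'}}(w_s/w_{s'})\,H_{e_s+e_{s'}}(w_sw_{s'}).
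\]
The sum is over those $e\in\{0,\pm1\}^m$ for which $\nu^e_{m+1-s}:=\nu_{m+1-s}-e_s$ defines a partition.
\end{fct}

Here $V$ is the function \eqref{e:V} in the indicated variables. Part (2) is the Pieri formula as recorded in \cite[\S2.2]{DE}, with $q$ and $t$ interchanged. We have summed it over $r$ by means of the expansion $\Pi(x)=\sum_r(-1)^r[x]_{m-r}E_r(\xi)$ in one-column interpolation polynomials \cite[\S4]{DE}.

\subsubsection{The sum over fillings}
Consider the chains of partitions $\emptyset=\lambda^{(0)}\subset\dots\subset\lambda^{(N)}=\lambda$ such that $\ell(\lambda^{(i)})\le i$ and each step adds at most two boxes to each column. For each chain take all fillings that have index $i$ on $\lambda^{(i)}/\lambda^{(i-1)}$ and whose columns increase for $\prec$. Their admissible members make up $\Tab(\lambda;N)$. By Proposition \ref{p:limit}, our sum is the limit, as $\zeta\to q$, of the sum of $\wt_\Theta/\ep_n(z;q/t)$ over all these fillings along the curve
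\[
z_{(r,s)}=t^{r-1}y_s,\qquad y_s=\alpha^{-1}\zeta^{1-s}.
\]

Fix a chain and a step $i$. Let $h_s$ be the height of column $s$ in $\lambda^{(i-1)}$, and let $1+e_s$ be the number of boxes added to this column. Put $w_s:=t^{h_s+1-i}y_s$, so that $w_s$ becomes $t^{e_s}w_s$ at the next step. If $e_s=0$, the new box has $\hat z=w_s$ and a free sign. If $e_s=1$, the new boxes have $\hat z=w_s,tw_s$ and signs $+,-$, and they contribute $v(w_s)v(1/tw_s)$. By \eqref{e:domino}, their joint factor with any other box of index $i$ does not depend on the sign of that box. Hence the sum over the free signs produces $V(x_i;(w_s)_{e_s=0})$.

A pair with $z$ above $z'$ in one column contributes $\omega(z,z')$. Now fix two columns $s<s'$, and put
\[
u_-=w_s/w_{s'},\quad u_+=w_sw_{s'},\quad k=1+e_s,\quad k'=1+e_{s'}.
\]
For $z$ in column $s$ and $z'$ in column $s'$, divide the factor of the pair by $\omega(z,z')$. If $z$ has the smaller index, the result is $1$. If $z$ has the larger index, the result is $\gamma(z/tz')/\gamma(z/z')$. For the box $z=t^{h_s+j}y_s$ of index $i$, where $0\le j<k$, the product over all $z'$ of smaller index telescopes to
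\[
\gamma(t^ju_-)/\gamma(z/y_{s'}).
\]
We set aside this denominator, which depends only on the box $z$.

The pairs in which both boxes have index $i$ give $L_{kk'}/\prod_{0\le j<k,\,0\le j'<k'}\gamma(t^{j-j'}u_-)$, where $L_{kk'}$ is the product of the factors $g$ not absorbed in $V$. By \eqref{e:domino},
\[
L_{21}=\gamma(u_+)\gamma(u_-),\quad L_{12}=\gamma(u_+)\gamma(u_-/t),\quad L_{22}=\Gamma_2(u_+)\Gamma_2(u_-/t),
\]
and $L_{kk'}=1$ otherwise. So the two columns contribute $\Gamma_k(u_-)$, $L_{k1}$ or $L_{k2}/\Gamma_k(u_-/t)$ at step $i$, according as $k'=0$, $1$ or $2$. In every case this equals $\Gamma_{k-k'}(u_-)\Gamma_{k+k'-2}(u_+)$.

The chain therefore contributes $C\prod_{i=1}^NM'_e(x_i;w)$, with $e$ and $w$ taken at step $i$, where
\begin{gather*}
M'_e(x;w):=V\bigl(x;(w_s)_{e_s=0}\bigr)\prod_{e_s=1}v(w_s)v(1/tw_s)\prod_{s<s'}\Gamma_{e_s-e_{s'}}(w_s/w_{s'})\,\Gamma_{e_s+e_{s'}}(w_sw_{s'}),\\
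C:=\prod_{(z,z')}\bar\omega(z,z')\prod_{s<s'}\ \prod_{z\text{ in column }s}\gamma(z/y_{s'})^{-1}.
\end{gather*}
The first product in $C$ runs over the pairs in which $z$ is above $z'$ in one column, or lies in a column to the left of $z'$. Thus $C$ does not depend on the chain.

At $\zeta=q$ we have $z/y_{s'}=q^kt^l$ with $k\ge1$ and $l\ge0$. Together with \eqref{e:bar}, this shows that $C$ is finite and nonzero there. Each $M'_e$ is finite as well, since the ratios $w_s/w_{s'}$ involve a nonzero power of $q$, and the products $w_sw_{s'}$ and $w_s^2$ involve $\alpha^{-2}$. So we may put $\zeta=q$.

\subsubsection{Comparison with the Pieri formula}
The rule $\nu^{(i)}_{m+1-s}=i-(\lambda^{(i)})'_s$ is a bijection from our chains to the paths $\emptyset=\nu^{(0)},\dots,\nu^{(N)}=\lambda^*$ obtained by iterating Fact \ref{f:pieri}(2). It preserves the variables $e$ and $w$ of each step.

Along such a path, $w_s$ lies in $\{\alpha^{-1}q^{-k}t^{-l}\mid k,l\ge0\}$. On this set $v(1/w)$ is finite and nonzero. For $s<s'$, both $w_s/w_{s'}$ and $w_sw_{s'}$ lie in $\{q^kt^l\mid k\ge1,\,l\ge0\}\cup\alpha^{-2}q^\bbZ t^\bbZ$. On this set $\eta(1/tu)$ is finite and nonzero. So we can choose functions $\phi$ and $\psi$ on these two sets, with values in $\bbF^\times$, such that
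\[
\phi(w/t)=-v(1/w)\phi(w),\qquad\psi(u)=\eta(1/tu)\psi(tu).
\]
Whenever all arguments lie in these sets, we then have
\[
-v(w)=v(w)v(1/tw)\frac{\phi(tw)}{\phi(w)},\qquad H_k(u)=\Gamma_k(u)\frac{\psi(t^ku)}{\psi(u)}\quad(k\in\bbZ).
\]
With $\Psi(w):=\prod_s\phi(w_s)\prod_{s<s'}\psi(w_s/w_{s'})\psi(w_sw_{s'})$, this gives
\[
M_e(x;w)=M'_e(x;w)\,\Psi(t^{e_1}w_1,\dots,t^{e_m}w_m)/\Psi(w).
\]
The ratios of $\Psi$ telescope along each path. Hence our sum is a scalar multiple of the coefficient of $\widehat R_{\lambda^*}$ in $\Pi(x_1)\cdots\Pi(x_N)$. By Fact \ref{f:pieri}(1), it is a scalar multiple of $R_\lambda(x_1,\dots,x_N)$. \qed

\subsection{Proof of Proposition \ref{p:res}}\label{s:res}
The functions $v$, $\eta$ and $\gamma$ are finite at $0$ and $\infty$, so $U(x)$ is bounded. The function $V_n$ is symmetric. It is also invariant under $z_j\mapsto1/z_j$, which reverses $\sigma_j$ in \eqref{e:V}. Each term has at most simple poles, on the hypersurfaces
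\[
z_j^2=1,\qquad z_j=z_k^{\pm1},\qquad tz_j^{\pm2}=1,\qquad tz_j^{\pm1}z_k^{\pm1}=1,
\]
with independent signs. Those of the first two kinds are fixed pointwise by a reflection that preserves $V_n$, so $V_n$ has no simple pole on them. The poles at $z_j=tz_k$ are cancelled by $\ep_n(z;t)$. The remaining ones are the walls of levels $1$ and $t$.

Only the terms with $\sigma_1=\sigma_l=+$ have a pole at $tz_1z_l=1$. By \eqref{e:g},
\[
\res_l^1V_n=\frac{\rho_l(z_1,\dots,z_l)}{\ep_l(z_1,\dots,z_l;t)}\,V_{n-l}(x;z_{l+1},\dots,z_n)\prod_{j\le l<k}\gamma(z_j/z_k).
\]
Multiplying by $\ep_n(z;t)$ gives \eqref{e:left} for $T=1$.

Now invert all the variables in \eqref{e:left}. This preserves $U(x)$, and it interchanges the arguments of $\omega$. On the resulting wall $z_1z_l=t$, the ratio $(1-z_1z_l/t)/(1-t/z_1z_l)$ equals $-1$. On this wall we also have $1/z_j=z_{l+1-j}/t$, so $\rho_l(1/z)=\rho_l(z/t)$. Thus $U(x)$ is $t$-right. \qed

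\subsection{Proof of Proposition \ref{p:state}}\label{s:state}
We use a dimension count, modelled on the Gordon filtration of \cite{FHHSY}. We work over $\bbF(x)$. Let $\calS_D$ be the space of families $\Phi=(\Phi_{l,k})_{l,k\ge0}$ of rational functions $\Phi_{l,k}(z_1,\dots,z_l;w_1,\dots,w_k)$ that are homogeneous of degree $-D$, symmetric in $z$ and in $w$, and satisfy the following conditions.
\begin{itemize}
\item[(a)] $\Phi_{l,k}\prod_{j\ne j'}(z_j^{-1}-tz_{j'}^{-1})$ is a polynomial in the $z_j^{-1}$ and $w_i^{-1}$.
\item[(b)] $(1-tz_1/z_2)\Phi_{l,k}|_{z_2=tz_1}=\kappa\,\Phi_{l-2,k+1}(z_3,\dots,z_l;w,z_1)\prod_{j>2}\gamma(z_1/z_j)$.
\item[(c)] $\Phi_{l,k}|_{z_l=\infty}=(x+x^{-1})\Phi_{l-1,k}$ and $\Phi_{l,k}|_{w_k=\infty}=\Phi_{l,k-1}$.
\end{itemize}

\subsubsection{The space $\calS_D$}
Suppose that $\Phi_{l',k'}=0$ whenever $l'+k'<l+k$. By (a) and (b), $\Phi_{l,k}$ is then a polynomial in the inverse variables. By (c), it is divisible by each of them. The space of such polynomials of degree $D$ has a basis indexed by the pairs of partitions of lengths $l$ and $k$ and of total size $D$. Summing over $l$ and $k$, we get $\dim\calS_D\le\dim(\Lambda\otimes\Lambda)_D$.

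For $f\in(\Lambda\otimes\Lambda)_D$ define
\[
\Phi^f_{l,k}:=\sum_{I\sqcup I'=\{1,\dots,l\}}x^{|I|-|I'|}f\bigl(z_I^{-1},w^{-1};z_{I'}^{-1},(tw)^{-1}\bigr)\prod_{j\in I,\,j'\in I'}\gamma(z_j/z_{j'}).
\]
The poles at $z_j=z_{j'}$ cancel by symmetry, which gives (a). The pole in (b) comes from the terms with $1\in I$ and $2\in I'$. Any other $z_j$ then contributes $\gamma(z_1/z_j)$ or $\gamma(z_j/tz_1)$, and these are equal. This gives (b). Condition (c) follows from $\gamma(0)=\gamma(\infty)=1$. So $\Phi^f\in\calS_D$.

Let $f\ne0$, and multiply it by a power of $x$ so that it has a nonzero limit $f_\infty$ at $x=\infty$. Then $x^{-l}\Phi^f_{l,k}$ tends to $f_\infty(z^{-1},w^{-1};(tw)^{-1})$. This is nonzero for $l,k\ge D$, because the functions $p_r(z^{-1})+p_r(w^{-1})$ and $t^{-r}p_r(w^{-1})$, $r\le D$, are then algebraically independent. Hence $f\mapsto\Phi^f$ is injective. By the dimension bound it is an isomorphism onto $\calS_D$.

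\subsubsection{The family attached to $V$}
Put
\[
\Phi_{l,k}:=V_l(x;z)\prod_iv(w_i)v(1/tw_i)\prod_{i,j}\gamma(w_iz_j)\prod_{i<i'}\gamma(w_iw_{i'})\gamma(tw_iw_{i'}).
\]
We claim that its component of degree $-D$ at infinity lies in $\calS_D$.

After multiplication by $\prod_{j<j'}(z_j^{-1}-z_{j'}^{-1})\prod_{j\ne j'}(z_j^{-1}-tz_{j'}^{-1})$, the function $\Phi_{l,k}$ becomes a power series in the inverse variables, antisymmetric in $z$. So each component satisfies (a). It also follows that taking components commutes with the operations in (b) and (c). It thus suffices to check these two conditions for $\Phi$ itself.

The pole of $V_l$ at $z_2=tz_1$ comes from the terms with $(\sigma_1,\sigma_2)=(+,-)$. By \eqref{e:domino},
\[
(1-tz_1/z_2)V_l\big|_{z_2=tz_1}=\kappa\,v(z_1)v(1/tz_1)V_{l-2}(x;z_3,\dots,z_l)\prod_{j>2}\gamma(z_1z_j)\gamma(z_1/z_j).
\]
This gives (b). The second half of (c) follows from $v(0)v(\infty)=1$.

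For the first half of (c), fix $\sigma_1,\dots,\sigma_{l-1}$, and suppose that $r$ of them are $0$. We have $\eta(\infty)=\eta(0)^{-1}=q^{1/2}$. As $z_l\to\infty$, the choices $\sigma_l=+,-,0$ therefore replace the factor $[x]_r$ in the corresponding term of $V_{l-1}$ by
\[
aq^r[x]_r,\qquad a^{-1}q^{-r}[x]_r,\qquad[x]_{r+1}.
\]
Their sum is $(x+x^{-1})[x]_r$. This proves the claim.

So the component of degree $-D$ equals $\Phi^f$ for a unique $f=f_x^{(D)}$. The case $k=0$ is the formula of the proposition, and the case $l=k=0$ gives $f_x^{(0)}=1$. \qed

\end{document}
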